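\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{bound}{Bound}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\p}{{\rm P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\tr}{\operatorname{tr}}

\title{An information inequality for binary input broadcast channels with any number of receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nair, Wang and Geng proved that $I(U;Y)+I(V;Z)-I(U;V)\le\max\{I(X;Y),I(X;Z)\}$ for every two-receiver broadcast channel with a binary input $X$. We extend this inequality to any number of receivers, with the total correlation of the auxiliary random variables in place of $I(U;V)$. The channels are arbitrary and may have quantum outputs. It follows that, for binary inputs and any number of receivers, randomized time-division attains the sum rate of Marton's scheme with a common cloud center.
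\end{abstract}

\section{Introduction}

In a $k$-receiver broadcast channel \cite{cov72}, a sender $X$ has an independent message for each of the receivers $Y_1,\dots,Y_k$, and reaches them through a memoryless channel $p(y_1,\dots,y_k|x)$. We refer to \cite[Chapters 5 and 8]{elk11} for definitions. All alphabets are finite and logarithms are natural. For $S\subseteq\{1,\dots,k\}$ we write $U_S=(U_l)_{l\in S}$, and $U^k=(U_1,\dots,U_k)$. The total correlation is
\[
T(U_S)=\sum_{l\in S}H(U_l)-H(U_S),
\]
and $T(U_S|W)$ denotes its conditional version. Thus $T(U_1,U_2)=I(U_1;U_2)$.

\subsection{Background}

Marton's coding scheme \cite{mar79}, used with $k$ private codebooks and one cloud center that every receiver decodes, gives the following region (see \cite[Chapter 8]{elk11}).

\begin{bound}\label{bd:inner}
Let $(W,U^k)\to X\to(Y_1,\dots,Y_k)$ be a Markov chain. The rates $R_l=R_l'+R_l''$, with $R_l',R_l''\ge0$, are achievable if
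\begin{align*}
\sum_{l=1}^kR_l'&\le\min_l I(W;Y_l),\\
\sum_{l\in S}R_l''&\le\sum_{l\in S}I(U_l;Y_l|W)-T(U_S|W)\qquad\text{for all nonempty }S\subseteq\{1,\dots,k\}.
\end{align*}
\end{bound}

For two receivers and a binary input, the sum rate of this region is governed by the inequality
\begin{equation}\label{eq:two}
I(U;Y)+I(V;Z)-I(U;V)\le\max\{I(X;Y),I(X;Z)\},
\end{equation}
where $(U,V)\to X\to(Y,Z)$ is a Markov chain. Nair and Wang \cite{naw08} conjectured \eqref{eq:two} for the binary skew-symmetric channel. Jog and Nair \cite{jon09} proved their conjecture by developing the perturbation method of Gohari and Anantharam \cite{goa12}. Nair, Wang and Geng \cite{nwg10} then proved \eqref{eq:two} for all binary input channels; see also \cite{gjnw13}. Independent auxiliaries had been studied much earlier by Hajek and Pursley \cite{hap79}.

Several extensions have been examined since. The inequality fails for ternary inputs \cite{nwg10}. It also fails if the terms of one receiver are given a weight larger than one \cite{gna12}. Nevertheless, Anantharam, Gohari and Nair \cite{agn19} showed that randomized time-division gives the whole two-receiver Marton region for binary inputs. Restrictions on the optimizers for larger alphabets appear in \cite{gna12,gea14,agn19}. Huang, Liu and Liu \cite{hll26} recently showed that Marton's region can be strictly smaller than the capacity region; their example has a non-binary input. All of these results concern two receivers. We are not aware of an earlier version of \eqref{eq:two} for three or more.

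\subsection{Summary of results}

We show that the number of receivers plays no role in \eqref{eq:two}.

\begin{theorem}\label{th:main}
Let $k\ge1$, let $X$ be binary, and let $U^k\to X\to(Y_1,\dots,Y_k)$ be a Markov chain. Then
\begin{equation}\label{eq:main}
\sum_{l=1}^kI(U_l;Y_l)-T(U^k)\le\max_{1\le l\le k}I(X;Y_l).
\end{equation}
The same holds if the $Y_l$ are finite-dimensional quantum systems whose states are determined by $X$.
\end{theorem}

Equality holds when $U_l=X$ for the best receiver and the other auxiliaries are constant. It can also hold with all $k$ auxiliaries in use. Let $X=U_1\wedge\dots\wedge U_k$, let every receiver see the Z-channel $\p(Y=1|X=x)=\eta x$ with $0<\eta<1$, and let $p(u^k)$ be proportional to $(1-\eta)^{-x}\prod_l\mu_l(u_l)$ for any positive weights $\mu_l$. The $U_l$ are then independent given $Y$, so the left side of \eqref{eq:main} equals $I(U^k;Y)=I(X;Y)$.

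\begin{remark}
One might try to deduce Theorem~\ref{th:main} from \eqref{eq:two} by merging two receivers at a time. This needs \eqref{eq:two} with $\max\{I(U,V;Y),I(U,V;Z)\}$ on the right, and that statement is false. Take $U,V$ independent Bernoulli$(\varepsilon)$, $\p(X=1|U,V)=(1-U+V)/2$, $\p(Y=1|X)=X/2$ and $\p(Z=0|X)=(1-X)/2$. Up to $o(\varepsilon)$, the left side is $2\varepsilon\log\frac43$ and the proposed right side is $\frac32\varepsilon\log\frac43$.
\end{remark}

Theorem~\ref{th:main} removes the private auxiliaries from the computation of the sum rate.

\begin{corollary}\label{co:rtd}
For a binary input broadcast channel with $k$ receivers, the largest sum rate in Bound~\ref{bd:inner} is
\begin{equation}\label{eq:rtd}
\max_{p(w,x)}\Big[\min_lI(W;Y_l)+\sum_w\p(W=w)\max_lI(X;Y_l|W=w)\Big],
\end{equation}
where $W$ takes at most $k+1$ values.
\end{corollary}

\subsubsection{Randomized time-division strategy}

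The two-receiver strategy of \cite{nae07} extends as follows. Each value $w$ is assigned to one receiver $l(w)$. Given $W=w$, we set $U_{l(w)}=X$ and make the other auxiliaries constant. Every receiver decodes the schedule $W$, which itself carries data, and then reads its own slots. The best sum rate of this strategy is \eqref{eq:rtd}.

\subsubsection{Replacing the maximum by fixed weights}

As noted in \cite{nwg10} for $k=2$, an inequality such as \eqref{eq:main} places the entropy vector in a union of half-spaces. Once $p(u^k,x)$ is fixed, a single half-space serves for all channels. For non-constant $X$, let $s^*(X;U)$ be the strong data processing constant, that is, the supremum of $I(U;Y)/I(X;Y)$ over Markov chains $U\to X\to Y$ with $I(X;Y)>0$.

\begin{corollary}\label{co:weights}
For every $p(u^k,x)$ with $X$ binary, there is a probability vector $(\beta_1,\dots,\beta_k)$ such that, for all channels $p(y_1,\dots,y_k|x)$,
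\begin{equation}\label{eq:weights}
\sum_{l=1}^kI(U_l;Y_l)-T(U^k)\le\sum_{l=1}^k\beta_lI(X;Y_l).
\end{equation}
In particular, if $U_1,\dots,U_k$ are independent and $X$ is not constant, then $\sum_{l=1}^ks^*(X;U_l)\le1$.
\end{corollary}

The constants $s^*$ were brought into this problem in \cite{gna12}, to treat the case $X=U\oplus V$ of \eqref{eq:two}. We first derive the two corollaries and then prove the theorem.

\section{Proofs of Corollaries \ref{co:rtd} and \ref{co:weights}}

\begin{proof}[Proof of Corollary~\ref{co:rtd}]
Add the first constraint of Bound~\ref{bd:inner} to the constraint for $S=\{1,\dots,k\}$, and apply Theorem~\ref{th:main} conditionally on each $W=w$. This bounds the sum rate by the bracket in \eqref{eq:rtd}. Conversely, randomized time-division has $T(U_S|W)=0$ for every $S$, and it attains the bracket.

To bound the size of $W$, fix $p(x|w)$ and $p(x)$ and vary the weights $p(w)$. The bracket is then a minimum of $k$ affine functions of the weights. Maximizing it is a linear program with one extra variable, $k$ inequalities and two equalities, besides the nonnegativity of the weights. An optimal vertex has at most $k+1$ nonzero weights.
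\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:weights}]
Let $\Phi$ be the left side of \eqref{eq:weights}. Consider the set of vectors $(\Phi-I(X;Y_l))_{l=1}^k$ obtained as the channel varies. This set is convex, because we may choose between two channels at random and reveal the choice to the receivers. By Theorem~\ref{th:main} it does not meet the open positive orthant. A separating hyperplane gives $\beta$.

If the $U_l$ are independent, take all outputs except $Y_l$ to be constant in \eqref{eq:weights}. This gives $s^*(X;U_l)\le\beta_l$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

The proof in \cite{nwg10} fixes the channels and $p(x)$, and examines each Boolean function $X=f(U,V)$. We instead maximize the violation of \eqref{eq:main} over the channels and $p(x)$ as well, and show that a maximizer can be improved. The case $k=2$ is not used. The steps are as follows.
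\begin{enumerate}
\item We write $H(X|Y)$ as a Stieltjes transform, so that channels can be compared by counting sign changes. (Section~\ref{sec:sign})
\item We reduce to binary $Y_l$ and $U_l$, and record some facts about this case. (Sections~\ref{sec:reduce} and~\ref{sec:binary})
\item We show how to adjust a channel $Z$ as $p(x)$ moves, so that $I(X;Z)$ stays below $I(X;Y)$ for a second channel $Y$, while $H(U|Z)$ stays below an affine function up to second order. (Section~\ref{sec:move})
\item At a maximizer we reweight one carefully chosen auxiliary, adjust the other channels, and reach a contradiction. (Section~\ref{sec:final})
\end{enumerate}
Quantum outputs are treated in Section~\ref{sec:quantum}.

\smallskip
{\em Notation.} We write $\bar a=1-a$. The left side of \eqref{eq:main} is
\[
LHS=H(U^k)-\sum_lH(U_l|Y_l).
\]
Only the marginal channels $p(y_l|x)$ matter, and we identify an output with its channel. The symbols $H_q(X|Y)$ and $I_q(X;Y)$ refer to the input $\p(X=1)=q$. We put $z=q/\bar q$, and $z_p=p/\bar p$ for a reference value $p\in(0,1)$. A binary output channel is written as a pair $(w_0,w_1)$, where $w_x=\p(Y=0|X=x)$ and the outputs are labeled so that $w_0\ge w_1$. We call it {\em regular} if $0<w_1<w_0<1$.

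\subsection{An integral representation and a sign rule}\label{sec:sign}

For a channel $Y$ define
\[
e_Y(t)=\sum_y\min\{p(y|0),\,t\,p(y|1)\},\qquad t>0.
\]
This function is concave and nondecreasing, and $0\le e_Y(t)\le\min\{1,t\}$. Hence $e_Y(t)/t$ is nonincreasing. For the channel $(w_0,w_1)$,
\begin{equation}\label{eq:ebin}
e_Y(t)=\min\{1,\ t,\ \bar w_0+w_1t\}.
\end{equation}
For a measurable function $d$ with $|d(t)|\le c\min\{1,t\}$ for some $c$, put
\[
\cS d(z)=\int_0^\infty\frac{d(t)}{t(t+z)}\,dt.
\]
Let $\sh(a,b)=(a+b)\log(a+b)-a\log a-b\log b$. Direct integration gives $\sh(a,zb)=z\int_0^\infty\frac{\min\{a,tb\}}{t(t+z)}\,dt$. Therefore
\begin{equation}\label{eq:rep}
H_q(X|Y)=\bar q\sum_y\sh\big(p(y|0),\,z\,p(y|1)\big)=q\,\cS e_Y(z).
\end{equation}
This is a form of the classical representation of divergences by Bayes errors \cite{liv06}. The next lemma is a case of the variation diminishing property of the Cauchy kernel \cite{kar68}.

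\begin{lemma}\label{le:sign}
Suppose that $\cS d(z_p)=0$.
\begin{enumerate}
\item[(a)] If $d\le0$ on $(0,s)$ and $d\ge0$ on $(s,\infty)$ for some $s\in[0,\infty]$, then $(\cS d)'(z_p)\ge0$.
\item[(b)] If $d\le0$ on an interval, $d\ge0$ off that interval, and $(\cS d)'(z_p)=0$, then $\cS d(z)\ge0$ for all $z>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $s=\infty$, then $d=0$ almost everywhere. Otherwise
\[
0\le\int_0^\infty\frac{d(t)(t-s)}{t(t+z_p)^2}\,dt=\cS d(z_p)+(s+z_p)(\cS d)'(z_p).
\]
(b) Let $s_1\le s_2$ be the endpoints of the interval. Put $F(t)=(t-s_1)(t-s_2)$, or $F(t)=s_1-t$ if $s_2=\infty$. Then $dF\ge0$ almost everywhere, and $F(-z)>0$. For $z\ne z_p$ there are constants $c_1,c_2$ with
\[
\frac{F(t)}{(t+z)(t+z_p)^2}=\frac{F(-z)}{(z-z_p)^2}\cdot\frac1{t+z}+\frac{c_1}{t+z_p}+\frac{c_2}{(t+z_p)^2}.
\]
Multiply by $d(t)/t$ and integrate. The left side is nonnegative and the last two terms integrate to zero.
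\end{proof}

\subsection{Reduction to binary variables}\label{sec:reduce}

The first reduction concerns the problem of minimizing $H(U|Y)$ for a given $H(X|Y)$, which goes back to Witsenhausen and Wyner \cite{wiw75}.

\begin{lemma}\label{le:outputs}
Let $\p(X=1)=p\in(0,1)$. For every channel $Y$ there is a binary output channel $Y'$ such that $I(X;Y')=I(X;Y)$ and $I(U;Y')\ge I(U;Y)$ for every $U$ with $U\to X\to(Y,Y')$.
\end{lemma}

\begin{proof}
For $\phi,r\in[0,1]$ consider the channel with $\bar w_0=r\phi$ and $w_1=r\bar\phi$. By \eqref{eq:ebin} and \eqref{eq:rep}, its conditional entropy at $p$ increases strictly and continuously from $0$ to $H(X)$ as $r$ goes from $0$ to $1$. So there is a unique $r=r(\phi)$, continuous in $\phi$, for which this entropy equals $H_p(X|Y)$. Call the resulting channel $Y_\phi$, and put $d_\phi=e_{Y_\phi}-e_Y$. Then $\cS d_\phi(z_p)=0$.

We have $e_{Y_0}(t)=\min\{1,rt\}$. Since $e_Y(t)/t$ is nonincreasing and $e_Y\le1$, the function $d_0$ is first nonpositive and then nonnegative. We also have $e_{Y_1}(t)=\min\{t,r\}$. Since $e_Y$ is nondecreasing and $e_Y(t)\le t$, the function $d_1$ is first nonnegative and then nonpositive. By Lemma~\ref{le:sign}(a) and continuity, $(\cS d_\phi)'(z_p)=0$ for some $\phi$. Take $Y'=Y_\phi$.

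The set $\{d_\phi<0\}=\{t:r\phi+r\bar\phi t<e_Y(t)\}$ is an interval, because $e_Y$ is concave. Lemma~\ref{le:sign}(b) gives $H_q(X|Y')\ge H_q(X|Y)$ for all $q$. Hence $H(X|U,Y')\ge H(X|U,Y)$, and the claim follows from
\[
I(U;Y)=I(U;X)-H(X|Y)+H(X|U,Y).\qedhere
\]
\end{proof}

The second reduction is the cardinality argument of \cite{goa12}.

\begin{lemma}\label{le:aux}
For fixed channels and fixed $p(x)$, the $U_l$ can be made binary without decreasing $LHS$.
\end{lemma}

\begin{proof}
Fix $j$ and $p(u^k,x|u_j)$. Vary $p(u_j)$ over the polytope of distributions that preserve $p(x)$. We have
\begin{equation}\label{eq:split}
LHS=I(X;Y_j)+\big[H(U^k|U_j)-I(X;Y_j|U_j)\big]-\sum_{l\ne j}H(U_l|Y_l).
\end{equation}
The first term is constant, the bracket is linear in $p(u_j)$, and each $H(U_l|Y_l)$ is concave in $p(u_j)$. So $LHS$ is largest at a vertex, and a vertex has at most two atoms. This step enlarges no other alphabet, so we can repeat it for each $j$.
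\end{proof}

\subsection{Binary auxiliaries and binary outputs}\label{sec:binary}

Fix $\p(X=1)=p$. A regular channel is determined by its posteriors $\lambda_y=\p(X=1|Y=y)$, which range over $0<\lambda_0<p<\lambda_1<1$. Explicitly,
\begin{equation}\label{eq:post}
\frac{\lambda_0}{\bar\lambda_0}=z_p\frac{w_1}{w_0},\qquad
\frac{\lambda_1}{\bar\lambda_1}=z_p\frac{\bar w_1}{\bar w_0},\qquad
\pi_1:=\p(Y=1)=\frac{p-\lambda_0}{\lambda_1-\lambda_0}.
\end{equation}
Put $\pi_0=1-\pi_1$. Let $U$ be binary and not independent of $X$; the choice $U=X$ is allowed. Let $Q_y$ be the law of $U$ given $Y=y$. The laws $Q_0$ and $Q_1$ are distinct and have full support. Define
\[
D_0^U=D(Q_0\|Q_1),\qquad D_1^U=D(Q_1\|Q_0),\qquad \Sigma^U=\operatorname{Var}_{Q_0}\Big(\log\frac{Q_1}{Q_0}\Big).
\]

\begin{lemma}\label{le:binary}
In this setting the following hold.
\begin{enumerate}
\item[(a)] $\displaystyle\frac{\partial I(U;Y)}{\partial\lambda_0}=-\frac{\pi_0D_1^U}{\lambda_1-\lambda_0}<0$ \ and \ $\displaystyle\frac{\partial I(U;Y)}{\partial\lambda_1}=\frac{\pi_1D_0^U}{\lambda_1-\lambda_0}>0$.
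\item[(b)] If $\lambda_0+\lambda_1<1$, then $D_1^X>D_0^X$.
\item[(c)] If $D_1^U\ge D_0^U$, then $\Sigma^U\le2D_0^U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi(\lambda)$ be minus the entropy of the mixture $\bar\lambda\,p(u|X=0)+\lambda\,p(u|X=1)$. Then $I(U;Y)=H(U)+\pi_0\psi(\lambda_0)+\pi_1\psi(\lambda_1)$. By \eqref{eq:post}, the derivative in $\lambda_1$ is
\[
\frac{\pi_1}{\lambda_1-\lambda_0}\big[\psi(\lambda_0)-\psi(\lambda_1)-\psi'(\lambda_1)(\lambda_0-\lambda_1)\big].
\]
The bracket equals $D_0^U$. The other derivative is computed in the same way. This proves (a).

Label the values of $U$ so that $a=Q_0(1)<b=Q_1(1)$. Then
\[
D_0^U=\int_a^b\frac{s-a}{s\bar s}\,ds,\qquad D_1^U=\int_a^b\frac{b-s}{s\bar s}\,ds.
\]
Pairing $s$ with $a+b-s$ shows that $D_1^U-D_0^U$ has the sign of $1-a-b$. For $U=X$ this is (b).

Under the hypothesis of (c) we get $a+b\le1$, so $s\bar s\ge a\bar a$ on $[a,b]$. With $\ell(s)=\int_a^s\frac{dv}{v\bar v}$, it follows that $s-a\ge a\bar a\,\ell(s)$. Therefore
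\[
D_0^U\ge a\bar a\int_a^b\ell(s)\ell'(s)\,ds=\tfrac12a\bar a\,\ell(b)^2=\tfrac12\Sigma^U.\qedhere
\]
\end{proof}

\subsection{A channel that moves with the input}\label{sec:move}

Fix $p\in(0,1)$ and a regular channel $Z=(w_0,w_1)$. For $0\le\theta\le\theta_{\max}:=w_0\bar w_0/z_p$, define
\begin{equation}\label{eq:family}
n(z)=w_0+w_1z,\qquad m(z)=n(z)+\theta(z-z_p),\qquad \rho(z)=\frac{n(z)}{m(z)},\qquad Z_q=(\rho w_0,\rho w_1),
\end{equation}
where $\rho=\rho(z)$ and $z=q/\bar q$. The bound on $\theta$ ensures that $m-w_0n$ has nonnegative coefficients. So $Z_q$ is a channel for every $q\in(0,1)$, and $Z_p=Z$.

\begin{lemma}\label{le:budget}
Let $Y=(w_0',w_1')$ be a regular channel with $I_p(X;Y)=I_p(X;Z)$ and $w_1'/w_0'\ge w_1/w_0$. Then there is $\theta\in[0,\theta_{\max}]$ such that
\[
I_q(X;Z_q)\le I_q(X;Y)\qquad\text{for all }q\in(0,1).
\]
\end{lemma}

\begin{proof}
We shall find a function $e_\theta$ with $H_q(X|Z_q)=q\,\cS e_\theta(z)$, and then apply Lemma~\ref{le:sign} to $d_\theta=e_\theta-e_Y$. Put $t_4=w_0/w_1>1$. By hypothesis, the function
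\[
\kappa(t)=\frac{w_0'-w_1't}{w_0-w_1t}
\]
is nonincreasing on $[0,t_4)$.

\medskip
{\em 1. The case $\theta=0$.} Here $e_0=e_Z$. By \eqref{eq:ebin}, for $t<t_4$ we have $d_0\ge0$ where $\kappa\ge1$, and $d_0\le0$ where $\kappa\le1$. For $t\ge t_4$ we have $d_0=0$. So $d_0$ is first nonnegative and then nonpositive.

\medskip
{\em 2. Location of the roots for $\theta>0$.} Define the polynomials
\[
A=m-w_0n,\qquad B=m-w_1n,\qquad N=A+zB=(1+z)m-n^2.
\]
They have degrees $1,1,2$ and positive leading coefficients. The root of $n$ is $-t_4$. Let $-t_*$ be the root of $m$, so that $0<t_*<t_4$. On $[0,t_*)$ the function $r(t)=\rho(-t)$ increases strictly from $\rho(0)\le1/w_0$ to $\infty$. Hence the roots $-t_1$ of $A$ and $-t_2$ of $B$ satisfy $0\le t_1<t_2<t_*$. Moreover
\[
N(0)\ge0,\qquad N(-t_1)=-t_1B(-t_1)\le0,\qquad N(-t_*)<0,\qquad N(-t_4)=(1-t_4)m(-t_4)>0.
\]
So $N$ has real roots $-t_0$ and $-t_3$, and
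\[
0\le t_0\le t_1<t_2<t_*<t_3<t_4.
\]
If $\theta=\theta_{\max}$, then $t_0=t_1=0$.

\medskip
{\em 3. The function $e_\theta$ for $\theta>0$.} By the first equality in \eqref{eq:rep} and the homogeneity of $\sh$, we have $H_q(X|Z_q)=qf(z)$, where $f=G/(zm)$ and
\begin{align*}
G&=n\,\sh(w_0,zw_1)+\sh(A,zB)\\
&=n^2\log n+N\log N-A\log A-zB\log B-zm\log z-n(w_0\log w_0+zw_1\log w_1).
\end{align*}
Extend $G$ to $\mathbb{C}\setminus(-\infty,0]$ by factoring each polynomial and taking the principal logarithm of each linear factor. On the upper side of the cut,
\begin{equation}\label{eq:jump}
\tfrac1\pi\operatorname{Im}G(-t+i0)=tm+N\,(1_{t>t_0}+1_{t>t_3})-A\,1_{t>t_1}+tB\,1_{t>t_2}+n^2\,1_{t>t_4},
\end{equation}
with all polynomials evaluated at $-t$.

The function $f$ has no pole at $-t_*$. Indeed, at that point $m=0$, $A=-w_0n$, $B=-w_1n$ and $N=-n^2$. Substituting these values shows that $G(-t_*\pm i0)=0$, and $G$ continues analytically across the cut near $-t_*$ from either side.

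As $z\to\infty$, the terms of order $z^2\log z$ and $z^2$ in $G$ cancel, so $f=O(|z|^{-1}\log|z|)$. As $z\to0$, we have $G=O(|z|\log(1/|z|))$, so $f=O(\log(1/|z|))$. Cauchy's formula on a keyhole contour now gives
\[
f(z)=-\frac1\pi\int_0^\infty\frac{\operatorname{Im}f(-t+i0)}{t+z}\,dt=\cS e_\theta(z),
\]
where $e_\theta(t)$ is the right side of \eqref{eq:jump} divided by $m(-t)$. Explicitly,
\[
e_\theta(t)=
\begin{cases}
t,&0<t<t_0,\\
t+N/m=1-r(t)(w_0-w_1t),&t_0<t<t_1,\\
w_1t\,r(t),&t_1<t<t_2,\\
t,&t_2<t<t_3,\\
1-n^2/m,&t_3<t<t_4,\\
1,&t>t_4.
\end{cases}
\]

\medskip
{\em 4. The sign of $d_\theta$ for $\theta>0$.} Since $m(-t)<0$ for $t>t_*$, we have $e_\theta\ge\min\{1,t\}\ge e_Y$ outside $(t_0,t_2)$.

On $(t_0,t_1)$ we have $N<0<m$, so $e_\theta<\min\{1,t\}$. By \eqref{eq:ebin}, $d_\theta(t)<0$ holds there exactly when $r(t)>\kappa(t)$. As $r$ increases and $\kappa$ does not, these points form a final segment of $(t_0,t_1)$.

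On $(t_1,t_2)$ the ratio $e_\theta(t)/t$ increases and $e_Y(t)/t$ does not. So the points with $d_\theta<0$ form an initial segment of $(t_1,t_2)$.

Either segment may be empty. In all cases $d_\theta$ is nonpositive on an interval and nonnegative off it. For $\theta=\theta_{\max}$ we have $t_1=0$, so $d_\theta$ is first nonpositive and then nonnegative.

\medskip
{\em 5. Choice of $\theta$.} For every $\theta$ we have $\cS d_\theta(z_p)=0$, because $Z_p=Z$. The derivative $(\cS d_\theta)'(z_p)$ is continuous in $\theta$, since $H_q(X|Z_q)$ is smooth in $(q,\theta)$ for $q$ near $p$. By Lemma~\ref{le:sign}(a), it is nonpositive at $\theta=0$ and nonnegative at $\theta=\theta_{\max}$. Choose $\theta$ so that it vanishes. Lemma~\ref{le:sign}(b) then gives $H_q(X|Z_q)\ge H_q(X|Y)$ for all $q$.
\end{proof}

The next lemma explains the choice of $\rho$ in \eqref{eq:family}.

\begin{lemma}\label{le:cost}
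For $q$ near $p$, let $P_q(u,x)$ be joint laws that depend affinely on $q$ and satisfy $P_q(X=1)=q$. Suppose that $U$ is binary and is not independent of $X$ under $P_p$. Suppose also that either $\theta=0$, or $\Sigma^U\le2D_0^U$ for the law $P_p$ and the channel $Z$. Then there is an affine function $L$, with $L(p)=H(U|Z)$, such that under $P_q$
\[
H(U|Z_q)\le L(q)+O(|q-p|^3).
\]
\end{lemma}

\begin{proof}
Let $Q_0,Q_1$ be the conditional laws of $U$ given $Z$ under $P_p$. Put
\[
\gamma=1-\frac1\rho,\qquad \Lambda(\gamma)=\log\sum_uQ_0(u)^{1-\gamma}Q_1(u)^\gamma,\qquad \widetilde Q_0=Q_0^{1-\gamma}Q_1^\gamma e^{-\Lambda(\gamma)}.
\]
Bound $H(U|Z_q)$ from above by the cross entropy of the guess $\widetilde Q_0$ on output $0$ and the guess $Q_1$ on output $1$. For all $u,x$,
\[
\rho w_x\log\widetilde Q_0(u)+(1-\rho w_x)\log Q_1(u)=w_x\log Q_0(u)+\bar w_x\log Q_1(u)-\rho w_x\Lambda(\gamma).
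\]
Hence, with $\nu=\bar qw_0+qw_1$,
\[
H(U|Z_q)\le-\sum_{u,x}P_q(u,x)\big[w_x\log Q_0(u)+\bar w_x\log Q_1(u)\big]+\nu\,\frac{\Lambda(\gamma)}{1-\gamma}.
\]
The first term is affine in $q$ and equals $H(U|Z)$ at $q=p$. The second term vanishes if $\theta=0$. In general $\Lambda(0)=0$, $\Lambda'(0)=-D_0^U$ and $\Lambda''(0)=\Sigma^U$, so
\[
\nu\,\frac{\Lambda(\gamma)}{1-\gamma}=-D_0^U\,\nu\gamma+\big(\tfrac12\Sigma^U-D_0^U\big)\nu\gamma^2+O(|\gamma|^3).
\]
By \eqref{eq:family}, $\nu\gamma=-\theta(q-p)/\bar p$, which is affine in $q$ and vanishes at $p$. The quadratic term is nonpositive by hypothesis.
\end{proof}

\subsection{Perturbing a maximizer}\label{sec:final}

Suppose that \eqref{eq:main} fails, and let $k$ be the least number of receivers for which it does. Data processing gives $k\ge2$. A counterexample has non-constant $X$, so by Lemmas~\ref{le:outputs} and~\ref{le:aux} there is one in which all $Y_l$ and $U_l$ are binary.

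For $0<\delta<1$ let $\cB_\delta$ be the compact set of channels $(w_0,w_1)$ with
\[
0\le w_1\le w_0\le1,\qquad w_1\ge\delta w_0,\qquad \bar w_0\ge\delta\bar w_1.
\]
The union of these sets contains all regular channels, so it is dense among binary output channels. By continuity there are $\varepsilon,\delta>0$ such that
\[
\Psi=LHS-(1+\varepsilon)\max_lI(X;Y_l)
\]
has a positive maximum over all laws of $(U^k,X)$ on $\{0,1\}^{k+1}$ and all $Y_1,\dots,Y_k\in\cB_\delta$. Fix a maximizer, and let $p=\p(X=1)$ and $C=\max_lI(X;Y_l)$.

\subsubsection{All receivers have the same mutual information}

Every $I(U_l;Y_l)$ is positive. Otherwise we could delete receiver $l$, which does not increase the total correlation, and obtain a counterexample with $k-1$ receivers. Thus $0<p<1$, no $U_l$ is independent of $X$, and every $Y_l$ is regular.

By \eqref{eq:post}, the regular channels in $\cB_\delta$ correspond to posteriors in a rectangle
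\[
(\lambda_0,\lambda_1)\in[\lambda_-,p)\times(p,\lambda_+].
\]
By Lemma~\ref{le:binary}(a), the corner $(\lambda_-,\lambda_+)$ has the largest value of $I(X;Y)$. If $I(X;Y_l)<C$, then $Y_l$ is not this corner. A small move towards the corner would increase $I(U_l;Y_l)$ without changing $C$, and so would increase $\Psi$. Therefore
\[
I(X;Y_l)=C\qquad\text{for all }l.
\]

Write $(\lambda_0^l,\lambda_1^l)$ for the posteriors of $Y_l$, and put $\sigma_l=\lambda_0^l+\lambda_1^l-1$. By Lemma~\ref{le:binary}(a) with $U=X$, the two posteriors increase together on a level set of $I(X;Y)$. Hence $\sigma_l=\sigma_j$ implies that $Y_l$ and $Y_j$ are the same channel, and
\begin{equation}\label{eq:order}
\sigma_l<\sigma_j\quad\Longrightarrow\quad\lambda_0^l<\lambda_0^j\ \text{ and }\ \lambda_1^l<\lambda_1^j.
\end{equation}

\subsubsection{Reweighting one auxiliary}

Choose $j$ for which $|\sigma_j|$ is smallest. Vary $p(u_j)$ while keeping $p(u^k,x|u_j)$ and the channel $Y_j$ fixed. (Perturbations of this kind, which change $p(x)$, are also used in \cite{agn19}.) Since $U_j$ is binary and not independent of $X$, the resulting laws form an affine family $P_q$, indexed by $q=\p(X=1)$ in a neighborhood of $p$.

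We claim that for each $l\ne j$ and all $q$ near $p$ there are channels $Y_{l,q}\in\cB_\delta$ such that
\begin{equation}\label{eq:claim}
I_q(X;Y_{l,q})\le I_q(X;Y_j),\qquad H(U_l|Y_{l,q})\le L_l(q)+O(|q-p|^3).
\end{equation}
Here $L_l$ is an affine function with $L_l(p)=H(U_l|Y_l)$.

\medskip
{\em Case 1: $\sigma_l=\sigma_j$.} The two channels coincide. Take $Y_{l,q}=Y_l$ and use Lemma~\ref{le:cost} with $\theta=0$.

\medskip
{\em Case 2: $\sigma_l<\sigma_j$.} The choice of $j$ forces $\sigma_l<0$. So, for the channel $Y_l$, Lemma~\ref{le:binary}(b) gives $D_1^X>D_0^X$.

By \eqref{eq:order}, we can increase both posteriors of $Y_l$ slightly, keeping $I(X;Y_l)=C$ and staying in $\cB_\delta$. By Lemma~\ref{le:binary}(a), the direction of this move is $(1/(\pi_0D_1^X),\,1/(\pi_1D_0^X))$. The derivative of $I(U_l;Y_l)$ in that direction is
\[
\frac1{\lambda_1^l-\lambda_0^l}\left(\frac{D_0^{U_l}}{D_0^X}-\frac{D_1^{U_l}}{D_1^X}\right).
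\]
This cannot be positive at a maximizer. Hence $D_1^{U_l}\ge D_0^{U_l}$, and Lemma~\ref{le:binary}(c) gives $\Sigma^{U_l}\le2D_0^{U_l}$.

By \eqref{eq:post} and \eqref{eq:order}, Lemma~\ref{le:budget} applies with $Z=Y_l$ and $Y=Y_j$. Let $Y_{l,q}$ be the channel $Z_q$ that it provides. Lemmas~\ref{le:budget} and~\ref{le:cost} give \eqref{eq:claim}.

It remains to check that $Y_{l,q}\in\cB_\delta$ for $q$ near $p$. The ratio $w_1/w_0$ does not change with $q$. The constraint $\bar w_0\ge\delta\bar w_1$ is strict at $q=p$, because $\lambda_1^l<\lambda_1^j\le\lambda_+$. So both constraints continue to hold.

\medskip
{\em Case 3: $\sigma_l>\sigma_j$.} Complement $X$ and all the outputs. This preserves $\Psi$ and $\cB_\delta$ and changes the sign of every $\sigma_i$, so Case 2 applies.

\subsubsection{The contradiction}

Let $\Psi(q)$ be the value of $\Psi$ for the law $P_q$ and the channels $Y_j$ and $Y_{l,q}$, $l\ne j$. By \eqref{eq:claim}, the largest mutual information is $I_q(X;Y_j)$. So \eqref{eq:split} and \eqref{eq:claim} give
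\[
\Psi(q)\ge\big[H(U^k|U_j)-I(X;Y_j|U_j)\big]-\sum_{l\ne j}L_l(q)-\varepsilon I_q(X;Y_j)-O(|q-p|^3).
\]
At $q=p$ the right side equals the maximum of $\Psi$. The bracket and the sum are affine in $q$. Since $Y_j$ is regular, $I_q(X;Y_j)$ has a strictly negative second derivative at $p$. Therefore, for small $\eta>0$, the average of $\Psi(p+\eta)$ and $\Psi(p-\eta)$ exceeds the maximum of $\Psi$. This contradiction proves \eqref{eq:main} for classical outputs.

\subsection{Quantum outputs}\label{sec:quantum}

Suppose that input $x$ produces the state $\omega_x$ of a quantum system $Y$. Let $\tr^+$ and $\tr^-$ denote the sums of the absolute values of the positive and negative eigenvalues. Put
\[
e_Y(t)=1-\tr^+(\omega_0-t\omega_1)=t-\tr^-(\omega_0-t\omega_1).
\]
This function is again concave and nondecreasing, with $0\le e_Y(t)\le\min\{1,t\}$.

Frenkel \cite[Theorem 6]{fre23} proved that for positive semidefinite matrices $M_0,M_1$,
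\[
D(M_0\|M_1)=\tr(M_0-M_1)+\int_{-\infty}^\infty\frac{\tr^-\big((1-s)M_0+sM_1\big)}{|s|(s-1)^2}\,ds.
\]
Apply this with $M_1=\omega_0+z\omega_1$, first for $M_0=\omega_0$ and then for $M_0=z\omega_1$. Only $s<0$ contributes. The substitutions $s=-t/z$ and $s=-z/t$, respectively, give
\[
D(\omega_0\|M_1)=-\int_0^\infty\frac{z^2e_Y(t)}{t(t+z)^2}\,dt,\qquad
D(z\omega_1\|M_1)=-\int_0^\infty\frac{z\,e_Y(t)}{(t+z)^2}\,dt.
\]
The conditional entropy $H_q(X|Y)$ is $-\bar q$ times the sum of these two quantities. Hence $H_q(X|Y)=q\,\cS e_Y(z)$, as in \eqref{eq:rep}.

The proof of Lemma~\ref{le:outputs} uses only this formula, the listed properties of $e_Y$, and the chain rule. It therefore replaces each quantum output by a classical binary one, without changing the right side of \eqref{eq:main} or decreasing the left side. The proof of Theorem~\ref{th:main} is complete.\qed

\section{Conclusion}

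The inequality of \cite{nwg10} holds for every number of receivers, with no assumption on the channels beyond a binary input. Consequently, private codebooks correlated by binning add nothing to the sum rate of randomized time-division in Bound~\ref{bd:inner}.

Two questions are not settled here. For $k\ge3$ one can enlarge Bound~\ref{bd:inner} with auxiliaries that are decoded by proper subsets of the receivers, and Corollary~\ref{co:rtd} does not evaluate those larger schemes. Also, Theorem~\ref{th:main} is a single-letter statement and gives no converse. Whether randomized time-division achieves the sum capacity of every two-receiver binary input channel remains open; a local tensorization result in that direction is given in \cite{nai20}.

\end{document}
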